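\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Ga}{\mathbb{G}_a}
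\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\perfd}{\mathrm{perfd}}
\newcommand{\epf}{\mathrm{epf}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fil}{Fil}

\begin{document}

\title{Big Cohen-Macaulay algebras without the perfectoid hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete local domain $R$ of mixed characteristic has a big Cohen-Macaulay algebra admitting no map to a perfectoid one if and only if $\dim R \geq 3$. This answers a question of Ma-Schwede. We prove that two main consequences of a positive answer nevertheless hold over the absolute integral closure: any set of big Cohen-Macaulay $R^+$-algebras maps to a common one, and each of them contracts $\m$-primary ideals into their extended plus closures. Hence BCM-thresholds and BCM test ideals stabilize with no perfectoid hypothesis. Both statements fail without the $R^+$-algebra structure. For Gorenstein anticanonical cones in odd residue characteristic, we show that purity in every big Cohen-Macaulay algebra is equivalent to quasi-$F$-splitting.
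\end{abstract}
\maketitle

\section{Introduction}

Suppose $(R,\m)$ is a complete Noetherian local domain with absolute integral closure $R^+$. A balanced big Cohen-Macaulay (BCM) $R$-algebra $B$ gives a closure operation $J \mapsto JB \cap R$. If $B$ is an $R^+$-algebra, it also gives test ideals $\tau_B(R,\fra^t)$ and BCM-thresholds
\[
    c^J_B(\fra) = \sup\{ t \geq 0 \;|\; (\fra R^+)_{>t} \nsubseteq JB \},
\]
where $(\fra R^+)_{>t}$ is a fractional integral closure, see \cite{MS,Rod,RS}. A basic problem is to understand how these depend on $B$.

In characteristic $p>0$ there are two theorems which settle the matter. Dietz showed that any two BCM algebras map to a third \cite[Theorem 8.4]{Die}, so that one may speak of sufficiently large $B$. Hochster showed that the resulting closure is tight closure \cite[Theorem 11.1]{Hoc}. In mixed characteristic, analogs of these theorems are available for \emph{perfectoid} BCM algebras, whose existence is due to Andr\'e \cite{And}. Any set of perfectoid BCM $R^+$-algebras maps to a common one \cite[Theorem 4.9]{MS}, and on $\m$-primary ideals the resulting closure is Heitmann's extended plus closure $J^{\epf}$ \cite[Theorem F]{CLMST}, cf.\ \cite{Hei01,HM}.

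This leads to the question, recorded in \cite[Remark 4.10]{MS}, of whether every BCM algebra maps to a perfectoid BCM algebra. In characteristic $p$ one simply passes to the perfection. Rodr\'iguez-Villalobos and Schwede point to this question, and to the lack of common extensions, when explaining why their results on BCM-thresholds require $B$ to be perfectoid \cite[Section 5]{RS}.

In this article we resolve both issues. First, we answer the question for every $R$.

\begin{theoremA}[Theorems \ref{thm.NoPerfectoid} and \ref{thm.DimTwo}]
Suppose $R$ is a complete Noetherian local domain of mixed characteristic. Then every BCM $R$-algebra maps to a perfectoid BCM $R$-algebra if and only if $\dim R \leq 2$.

In fact, if $\dim R \geq 3$, then every BCM $R$-algebra (for instance $\widehat{R^+}$) has a faithfully flat extension, necessarily BCM, which maps to no perfectoid BCM $R$-algebra.
\end{theoremA}

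The obstruction is a single equation. We construct a faithfully flat $\bZ_p[[x,y]]$-algebra containing an element $z \in (p^6,x,y)$ with $z^6 = (p^6xy)^5$. No perfectoid BCM algebra contains such an element.

Thus general BCM $R^+$-algebras cannot be studied by mapping them to perfectoid ones. We show that the theorems of Dietz and Hochster hold for them regardless.

\begin{theoremB}[Theorems \ref{thm.Closure} and \ref{thm.Common}, Corollary \ref{cor.Thresholds}]
Suppose $(R,\m)$ is a complete Noetherian local domain of mixed characteristic.
\begin{enumerate}
\item Any set of BCM $R^+$-algebras maps, over $R^+$, to a common BCM $R^+$-algebra.
\item There is a perfectoid BCM $R^+$-algebra $P$ such that for every BCM $R^+$-algebra $B$, every $\m$-primary ideal $J$, and every proper nonzero ideal $\fra$, we have
\[
    JB \cap R \subseteq JP \cap R = J^{\epf}, \qquad c^J_P(\fra) \leq c^J_B(\fra), \qquad \tau_P(\omega_R,\fra^t) \subseteq \tau_B(\omega_R,\fra^t).
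\]
All three are equalities if $B$ is sufficiently large.
\end{enumerate}
\end{theoremB}

In characteristic $p$ it costs nothing to assume that $B$ is an $R^+$-algebra \cite{Die}. In mixed characteristic this assumption turns out to be essential.

\begin{theoremC}[Theorem \ref{thm.NormalExample}]
Suppose $p$ is odd and $R = \bZ_p[[x,y,z]]/(z^2 - pxy(px+py+xy))$, a normal domain. Then $R \to B$ is pure for every BCM $R^+$-algebra $B$, but not for every BCM $R$-algebra. In particular, neither part of Theorem B extends to arbitrary BCM $R$-algebras.
\end{theoremC}

One may then ask which singularities are detected by the class of all BCM algebras. For anticanonical cones the answer is quasi-$F$-splitting, which was introduced by Yobuko \cite{Yob} and extended to mixed characteristic by Yoshikawa \cite{Yos}.

\begin{theoremD}[Theorem \ref{thm.QuasiFSplit}]
Suppose $\kappa$ is a perfect field of characteristic $p > 2$ and $S$ is a finitely generated, flat, $\bN$-graded algebra over $S_0 = W(\kappa)$. Assume that $S/pS$ is a Gorenstein isolated singularity of dimension at least $3$ with $a$-invariant $-1$. Let $R$ be the completion of $S$ at its homogeneous maximal ideal. Then $R \to B$ is pure for every BCM $R$-algebra $B$ if and only if $R$ is quasi-$F$-split.
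\end{theoremD}

Yoshikawa used quasi-$F$-splitting as a sufficient condition for purity in perfectoid algebras \cite{Yos}. In that setting it is not necessary, see Example \ref{ex.Fermat}.

We briefly describe the proofs. For Theorem B, the almost purity theorem of Bhatt-Scholze shows that any BCM $R^+$-algebra is almost flat over suitable perfectoid rings, and the Brian\c{c}on-Skoda theorem supplies faithfulness. For the other results we kill a local cohomology class in a cosimplicial ring, and then pass to an ordinary ring. If the class is killed using the additive group, then the functions $t^p, t^{p^2}, \dots$, which are additive modulo $p$, produce new local cohomology. The key point is to use instead a group of divided powers, on which only the multiples of $t$ are additive.

The passage to an ordinary ring (Lemma \ref{lem.Seed}) is the cell attachment argument familiar from the theory of affine stacks \cite{Toe}, applied to maximal Cohen-Macaulay complexes as in \cite{IMSW}, and we claim no novelty for it. For other work relating BCM algebras to blowups see \cite{Sch}. The shape of our equation goes back to Roberts' example on solid closure in characteristic zero \cite{Rob}, see Remark \ref{rem.Roberts}.

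\section{Background}

Throughout, $q$ and $q'$ denote powers of the prime $p$.

\subsection{Big Cohen-Macaulay algebras and seeds}

Suppose $(R,\m)$ is a Noetherian local ring of dimension $d$. An $R$-algebra $B$ is \emph{BCM} if $\m B \neq B$ and every system of parameters is a regular sequence on $B$. Following \cite{Die}, an $R$-algebra is a \emph{seed} if it maps to a BCM algebra. We use the following facts freely.
\begin{itemize}
\item A filtered colimit of seeds is a seed \cite[Lemma 3.2]{Die}.
\item A BCM algebra over a regular local ring is faithfully flat \cite[6.7]{HH}.
\item If $R$ is a complete domain, a BCM $R^+$-algebra is BCM over every finite extension $R \subseteq S \subseteq R^+$, see \cite[Section 2.2]{RS}.
\end{itemize}

\begin{lemma}\label{lem.Completion}
Suppose $T$ is an $R$-algebra with $\m T \neq T$. If some system of parameters is quasi-regular on $T$, then the $\m$-adic completion of $T$ is BCM. This holds in particular if $H^i_\m(T) = 0$ for all $i<d$.
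\end{lemma}
\begin{proof}
The first statement is \cite[Theorem 8.5.1, Corollary 8.5.3]{BH}. For the second, the Koszul cohomology of $T$ on a system of parameters agrees with that of $\mathbf{R}\Gamma_\m(T)$, and so vanishes in degrees below $d$. Koszul-regular sequences are quasi-regular \cite[Tag 062I]{Stacks}.
\end{proof}

We need the following form of the Brian\c{c}on-Skoda theorem.

\begin{theorem}[{\cite{RS-BS}, cf.\ \cite[Theorem 2.13]{Hei97}}]\label{thm.BS}
Suppose $S$ is a complete Noetherian local domain of mixed characteristic, and $I \subseteq S$ is an ideal generated by $n$ elements which contains a power of $p$. Then $\overline{I^{n+j-1}} \subseteq I^j S^+$ for all $j \geq 1$.
\end{theorem}

\subsection{Perfectoid rings}\label{subsec.Perfectoid}

We use perfectoid rings in the sense of \cite{BMS}. The following facts can be found in \cite[Lemmas 3.9 and 3.10]{BMS} and \cite[Section 2.1]{CS}.
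\begin{itemize}
\item If $T$ is $p$-torsion free, $\varpi \in T$ satisfies $\varpi^p = p$, and Frobenius $T/\varpi \to T/p$ is bijective, then the $p$-adic completion of $T$ is perfectoid.
\item The completion of a perfectoid ring at a finitely generated ideal containing $p$ is perfectoid.
\item Suppose $T$ is perfectoid and $p$-torsion free. For each $q$ there is $\varpi \in T$ with $\varpi^q T = pT$. If $u \in T[1/p]$ and $u^p \in T$, then $u \in T$.
\end{itemize}

For an element $g$ of a perfectoid ring $T$, set $(g)_{\perfd} = \ker(T \to (T/g)_{\perfd})$. If $T \to T'$ is a map of perfectoid rings and $g$ has compatible $p$-power roots in $T'$, then $(g)_{\perfd}$ generates the ideal $(g^{1/p^\infty})$ in each $T'/p^N$, see \cite[Section 10]{BS}.

\begin{theorem}[Almost purity, {\cite[Theorem 10.9]{BS}}]\label{thm.AlmostPurity}
Suppose $T$ is perfectoid and $S$ is a finite, finitely presented $T$-algebra which is \'etale after inverting $g \in T$. Then there is a universal perfectoid $S$-algebra $S_{\perfd}$, and $T/p^N \to S_{\perfd}/p^N$ is $(g)_{\perfd}$-almost finite \'etale for all $N$. In particular, for each $c \in (g)_{\perfd}$ there is an element
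\[
    \epsilon_c \in (S_{\perfd} \otimes_T S_{\perfd})/p^N
\]
which is killed by every $s \otimes 1 - 1 \otimes s$ and which maps to $c$ under multiplication.
\end{theorem}

\subsection{Cosimplicial rings}\label{subsec.Cosimplicial}

Suppose $C = (C^m)_{m \geq 0}$ is a cosimplicial algebra over a ring $\Lambda$, so that $\cX = \Spec C$ is a simplicial affine scheme. We also view $C$ as a cochain complex with differential $\partial$. We write $H^i(C)$ for its cohomology and $H^i_I(C)$ for its local hypercohomology. Subscripts on $C$ and its cohomology always refer to an additional $\bZ$-grading.

Let $G$ be a commutative affine group scheme over $\Lambda$ and fix $r \geq 0$. Write $K(G,r)_m \cong G^{\binom{m}{r}}$ for the group of normalized $G$-valued $r$-cocycles on the simplex $\Delta^m$. These form a simplicial group scheme $K(G,r)$. A \emph{$K(G,r)$-torsor} over $\cX$ is a simplicial scheme $\cX' \to \cX$ with a simplicial action of $K(G,r)$ making each $\cX'_m \to \cX_m$ an fpqc torsor.

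\begin{definition}\label{def.Killing}
Suppose $c \in G(C^{r+1})$ is a normalized cocycle. Evaluating $c$ on the faces of a point $\sigma \in \cX_m(T)$ gives a cocycle $\sigma^*c$ on $\Delta^m$. We define $\cX(G,c)$ by
\[
    \cX(G,c)_m(T) = \{ (\sigma,t) \;|\; \sigma \in \cX_m(T), \; \partial t = \sigma^* c \},
\]
where $t$ runs over normalized $G(T)$-valued $r$-cochains on $\Delta^m$. We write $\cX(\Ga,c) = \Spec C(c)$.
\end{definition}

As simplices are acyclic, $\cX(G,c)$ is a $K(G,r)$-torsor which has a section at each level. On it, $c$ is the coboundary of the tautological $r$-cochain, which we again call $t$.

\begin{lemma}\label{lem.Filtration}
Suppose $\cO(G) = \bigoplus_{k \geq 0} \Lambda\gamma_k$ is a graded Hopf algebra, where $\gamma_k$ has weight $k$ and $\gamma_0 = 1$. Let $L_k$ be the normalized complex of the weight $k$ part of $\cO(K(G,r))$. If $\Spec C' \to \Spec C$ is a $K(G,r)$-torsor, then $C'$ has an exhaustive filtration $C = \Fil_0 \subseteq \Fil_1 \subseteq \cdots$ by cosimplicial $C$-modules with
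\[
    \Fil_k/\Fil_{k-1} \simeq C \otimes_\Lambda L_k.
\]
For $k \geq 1$, $L_k$ is a complex of projective modules which begins with $\Lambda\gamma_k$ in cohomological degree $r$. Furthermore $L_1 = \Lambda[-r]$.
\end{lemma}
\begin{proof}
Translations of $G^N$ preserve the functions of weight at most $k$, and act trivially on the associated graded module. Hence the weight filtration descends to any $G^N$-torsor, and its associated graded module is canonically the base change of $\cO(G^N)$. Apply this at each level and use the Eilenberg-Zilber theorem. For the last statements, $K(G,r)_m$ is trivial for $m<r$ and equals $G$ for $m=r$. The weight one part of $\cO(K(G,r))$ is the $\Lambda$-dual of the simplicial abelian group $K(\bZ,r)$.
\end{proof}

\section{BCM $R^+$-algebras via almost purity}

Our goal in this section is to prove Theorem B. Fix a complete Noetherian local domain $(R,\m)$ of mixed characteristic and dimension $d$.

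Choose a Noether-Cohen normalization $A = O[[x_2,\dots,x_d]] \subseteq R$, with $O$ a Cohen ring, and set $\n = (p,x_2,\dots,x_d)A$. Let $A_\infty \subseteq R^+$ be obtained from $A$ by adjoining compatible $p$-power roots of $p$, of the $x_i$, and of lifts to $O$ of a $p$-basis of $O/p$. This is a filtered union of regular local rings finite over $A$. Hence \emph{every BCM $R^+$-algebra is faithfully flat over $A_\infty$}. In this section, hats denote $\n$-adic completion. The rings $\widehat{A_\infty}$ and $\widehat{R^+}$ are perfectoid by Section \ref{subsec.Perfectoid}.Extending a discrete valuation centered on $\m$ to $R^+$, we see that no nonzero $h \in R^+$ satisfies $h^{1/q} \in \n R^+$ for all $q$.

\begin{lemma}\label{lem.Faithful}
Suppose $B$ is a BCM $R^+$-algebra and $I \subseteq R^+$ is an ideal containing a power of $\n$. If $h \in IB \cap R^+$, then $h^d \in I$.
\end{lemma}
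\begin{proof}
We may assume $I$ is proper. Choose a finite extension $R \subseteq S \subseteq R^+$ containing $h$, and an $\m_S$-primary ideal $I_0 \subseteq I \cap S$ with $h \in I_0B$. Enlarging $S$, and with it its residue field, we may assume $I_0$ has a reduction $I_1$ generated by $d$ elements. Since $B$ is solid over $S$, we have $h \in \overline{I_0} = \overline{I_1}$ by \cite[Corollary 2.4, Theorem 5.10]{Hoc}. Thus $h^d \in \overline{I_1^d} \subseteq I_1R^+$ by Theorem \ref{thm.BS}.
\end{proof}

Given a finite extension $R \subseteq S \subseteq R^+$, choose $0 \neq g \in A$ so that $A[1/g] \to S[1/g]$ is \'etale. Fix compatible roots $g^{1/q} \in R^+$ and set
\[
    S_\infty = (S \otimes_A \widehat{A_\infty})_{\perfd}.
\]
There is a natural map $S_\infty \to \widehat{R^+}$. Hence $S_\infty$ acts on every $\n$-adically complete $R^+$-module.

\begin{proposition}\label{prop.AlmostFlat}
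With notation as above, suppose $B$ is an $\n$-adically complete BCM $R^+$-algebra.
\begin{enumerate}
\item If $M_1 \subseteq M_2$ are $S_\infty$-modules killed by $\n^N$, then the kernel of $M_1 \otimes_{S_\infty} B \to M_2 \otimes_{S_\infty} B$ is killed by $g^{1/q} \in B$ for all $q$.
\item Suppose $M$ is an $R^+$-module killed by $\n^N$, and $u \in M$ maps to zero in $M \otimes_{S_\infty} B$. Then $g^{1/q}u = 0$ for all $q$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $c \in (g)_{\perfd} \subseteq \widehat{A_\infty}$ and take $\epsilon_c$ from Theorem \ref{thm.AlmostPurity}. Multiplication by $\epsilon_c$ gives maps, compatible for $i=1,2$,
\[
    M_i \otimes_{S_\infty} B \xrightarrow{\;\epsilon_c\;} M_i \otimes_{A_\infty} B \longrightarrow M_i \otimes_{S_\infty} B
\]
whose composition is multiplication by $c$. Since $B$ is flat over $A_\infty$, the map between the middle terms is injective. Hence $c$ kills the kernel in (a). That kernel is a $B/\n^N$-module, and so it is killed by $g^{1/q}$.

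For (b), set $I = \Ann_{S_\infty}(u)$ and $I' = \Ann_{R^+}(u)$. As $S_\infty$ acts through $R^+/\n^N$ on both $M$ and $B/\n^N$, we have $IB \subseteq I'B$. Applying (a) to $S_\infty/I \subseteq M$, we find that $g^{1/q}$ kills $1 \in B/IB$. Thus $g^{1/q} \in I'B$, and so $g^{d/q} \in I'$ by Lemma \ref{lem.Faithful}. This holds for all $q$.
\end{proof}

The algebra $P$ of Theorem B comes from a construction of Gabber \cite{Gab}, cf.\ \cite[Section 2.2]{RS}. Let $\Sigma \subseteq \prod_{\bN} R^+$ be the multiplicative set of compatible systems of roots $\mathbf{h} = (h,h^{1/p},h^{1/p^2},\dots)$ with $0 \neq h \in R^+$. We define $P$ to be the $\n$-adic completion of $T = \Sigma^{-1}\prod_{\bN} R^+$.

By \cite{Bha}, $p,x_2,\dots,x_d$ is a regular sequence on $R^+$. It remains one on $T$, since $\Sigma$ does not meet $\n\prod_{\bN} R^+$. The Frobenius map $T/p^{1/p} \to T/p$ is bijective since this holds for $R^+$. Therefore $P$ is a perfectoid BCM $R^+$-algebra.

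Recall that if $J$ is $\m$-primary, then $u \in J^{\epf}$ means that there is $0 \neq h \in R$ with $h^{1/q}u \in JR^+$ for all $q$.

\begin{theorem}\label{thm.Closure}
Suppose $B$ is any BCM $R^+$-algebra, $R \subseteq S \subseteq R^+$ is finite, and $M$ is an $S$-module supported at the maximal ideal. Then
\[
    \ker(M \to M \otimes_S B) \subseteq \ker(M \to M \otimes_S P).
\]
Furthermore, $JB \cap R \subseteq JP \cap R = J^{\epf}$ for every $\m$-primary ideal $J$.
\end{theorem}
\begin{proof}
We may replace $B$ by its completion. Taking a filtered colimit, we may also assume $M$ has finite length. Suppose $u \in M$ maps to zero in $M \otimes_S B$. Proposition \ref{prop.AlmostFlat} (b) shows that $u \otimes g^{1/q} = 0$ in $M \otimes_S R^+$ for all $q$. Since $M \otimes_S -$ commutes with products, $\mathbf{g}$ kills the image of $u$ in $M \otimes_S \prod_{\bN} R^+$. This proves the first statement.

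Now take $M = R/J$. The first step of this argument gives $JB \cap R \subseteq J^{\epf}$ for every $B$, including $B = P$. The second step gives $J^{\epf} \subseteq JP$.
\end{proof}

\begin{theorem}\label{thm.Common}
Any set of BCM $R^+$-algebras maps, over $R^+$, to a common BCM $R^+$-algebra.
\end{theorem}
\begin{proof}
Filtered colimits of seeds are seeds. Hence it suffices to treat two algebras $B_1$ and $B_2$, which we may assume are complete, and to show that $B_1 \otimes_S B_2$ is a seed for each finite $R \subseteq S \subseteq R^+$. This ring maps to $T = B_1 \otimes_{S_\infty} B_2$. Set $T' = (\prod_{\bN} T)[1/\mathbf{g}]$, where the roots of $g$ are taken in $B_2$. We check the hypotheses of Lemma \ref{lem.Completion} for $T'$.

As $B_1$ is flat over $A$, we have $(\n^N/\n^{N+1}) \otimes_A B_1 \subseteq B_1/\n^{N+1}$. By Proposition \ref{prop.AlmostFlat} (a), the kernel of $(\n^N/\n^{N+1}) \otimes_A T \to T/\n^{N+1}$ is killed by every $g^{1/q}$. The corresponding kernel for $\prod_{\bN} T$ is then killed by $\mathbf{g}$, and the one for $T'$ is zero. In other words, $p,x_2,\dots,x_d$ is quasi-regular on $T'$.

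Suppose $\n T' = T'$. Then there is $j$ with $g^{j/q} \in \n T$ for all $q$. Apply Proposition \ref{prop.AlmostFlat} (b) with $B = B_1$ and $M = B_2/\n B_2$ to get $g^{(j+1)/q} \in \n B_2$. By Lemma \ref{lem.Faithful}, $g^{d(j+1)/q} \in \n R^+$ for all $q$, which is impossible.
\end{proof}

\begin{corollary}\label{cor.Thresholds}
Suppose $B$ is a BCM $R^+$-algebra, $J$ is $\m$-primary, $\fra$ is a proper nonzero ideal, and $t>0$. Then $c^J_P(\fra) \leq c^J_B(\fra)$ and $\tau_P(\omega_R,\fra^t) \subseteq \tau_B(\omega_R,\fra^t)$. The same containment holds for the ideals $\tau_B(R,\fra^t)$ and $\tau_{B,\mathrm{elt}}(R,(\fra R^+)_{>t})$ of \cite{RS}. All of these are equalities if $P$ maps to $B$ over $R^+$, and every BCM $R^+$-algebra maps to such a $B$.
\end{corollary}
\begin{proof}
Taking $M = S/JS$ in Theorem \ref{thm.Closure} gives $JB \cap R^+ \subseteq JP$, and hence the inequality of thresholds. Each test ideal or module in the statement is a sum of Matlis duals of images of maps $E \xrightarrow{h} E \otimes_R B$. Here $E$ is $H^d_\m(R)$ or $H^d_\m(\omega_R)$, and $h$ runs over a subset of $R^+$ which is independent of $B$. For the containments, apply Theorem \ref{thm.Closure} to $M = E \otimes_R R[h]$. A map $P \to B$ gives the reverse inequality and containments. The last claim is Theorem \ref{thm.Common}.
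\end{proof}

In particular, the word ``perfectoid'' may be deleted from \cite[Theorems B and D]{RS}.

\section{Killing local cohomology via divided powers}

We next develop the tools for constructing BCM algebras. The first is a criterion for a cosimplicial ring to produce one.

\begin{lemma}\label{lem.Seed}
Suppose $R$ is a Noetherian ring, $I \subseteq R$ is an ideal, and $D$ is a cosimplicial $R$-algebra with
\begin{equation}\label{eq.Good}
    ID^0 \neq D^0 \qquad \text{and} \qquad H^i_I(D) = 0 \text{ for } i<d.
\end{equation}
Then there is an $R$-algebra $T$ with $IT \neq T$ and $H^i_I(T) = 0$ for $i<d$, such that $H^d_I(R) \to H^d_I(T)$ factors through $H^d_I(D)$.
\end{lemma}
\begin{proof}
Let $c$ be a normalized $(r+1)$-cocycle of $D$, for some $r \geq 0$. We claim that $D(c)$ again satisfies \eqref{eq.Good}. Indeed, $D(c)^0$ is a polynomial ring over $D^0$. By Lemma \ref{lem.Filtration} with $\Lambda = \bZ$, the complex $\mathbf{R}\Gamma_I(D(c))$ has an exhaustive increasing filtration with quotients $\mathbf{R}\Gamma_I(D) \otimes_{\bZ} L_k$. Each $L_k$ is a complex of free abelian groups in nonnegative cohomological degrees. Thus these quotients have no cohomology below degree $d$, proving the claim.

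Condition \eqref{eq.Good} is also preserved by filtered colimits. Hence we may kill all the higher cohomology classes of $D$ by transfinite induction. Repeating this countably many times gives $D \to D'$ where $D'$ satisfies \eqref{eq.Good} and $H^i(D') = 0$ for $i>0$. Then $T = H^0(D')$ is a subring of $D'^0$, and $T \to D'$ is a quasi-isomorphism. The result follows.
\end{proof}

Now suppose $\Lambda$ is a graded $\bZ_{(p)}$-algebra in which
\[
    p = e\pi,
\]
where $e$ and $\pi$ are homogeneous and $e$ is a nonzerodivisor. Let $v$ denote the $p$-adic valuation on $\bZ$.

\begin{definition}
Set $\gamma_k(t) = t^k/e^{v(k!)} \in \Lambda[1/e][t]$. We define $G_e = \Spec \bigoplus_{k \geq 0} \Lambda\gamma_k$.
\end{definition}

The $\gamma_k$ span a ring since $v(i!) + v(j!) \leq v((i+j)!)$. Furthermore, writing $\binom{k}{i} = u_{k,i}\,p^{v_{k,i}}$ with $u_{k,i}$ prime to $p$, we have
\begin{equation}\label{eq.Comultiplication}
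    \gamma_k(s+t) = \sum_{i=0}^k u_{k,i}\,\pi^{v_{k,i}}\,\gamma_i(s)\gamma_{k-i}(t).
\end{equation}
Thus $G_e$ is a flat commutative group scheme as in Lemma \ref{lem.Filtration}, with a homomorphism $\gamma_1 : G_e \to \Ga$. If $e = p$ and $\pi = 1$, it is the usual divided power hull $\Ga^\sharp$ of the origin in $\Ga$. In what follows, a bar denotes reduction modulo $e$.

\begin{proposition}\label{prop.DividedPowers}
Fix $r,a \geq 1$. Suppose $C$ is a graded cosimplicial $\Lambda$-algebra and $c \in C^{r+1}_{-a}$ is a normalized cocycle. Grade $C(c)$ by setting $\deg t = -a$. Suppose $\Spec C' \to \Spec C$ is a $K(G_e,r)$-torsor, and that we have a map of graded cosimplicial $C$-algebras $C(c) \to C'$ which is equivariant for $G_e \to \Ga$. Assume that
\begin{enumerate}
\item $\pi$ is a nonzerodivisor on $\overline{C}{}^0$,
\item $H^i(\overline{C})_{<0} = 0$ for $i \leq r$, and
\item multiplication by $c$ is an injective map $H^0(\overline{C})_{<a} \to H^{r+1}(\overline{C})$.
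\end{enumerate}
Then $H^i(\overline{C'})_{<0} = 0$ for $i \leq r$. Additionally, $c$ is a coboundary in $C'$, each $C'^m$ is flat over $C^m$, and $C'^0 = C^0$.
\end{proposition}
\begin{proof}
The additional statements are immediate. Consider the filtration of $\overline{C'}$ from Lemma \ref{lem.Filtration}, and fix $k \geq 2$. The complex $\overline{C} \otimes L_k$ begins with $\overline{C}{}^0\gamma_k$ in cohomological degree $r$. We claim that its first differential is injective.

The group $K(G_e,r)_{r+1}$ consists of the tuples $(t_0,\dots,t_{r+1})$ with $\sum (-1)^it_i = 0$, and
\[
    \partial\gamma_k = \sum_{i=0}^{r+1} (-1)^i\gamma_k(t_i).
\]
As $r \geq 1$, we may use $t_0,t_2,\dots,t_{r+1}$ as coordinates, with $t_1 = t_0+t_2-t_3+\cdots$. By \eqref{eq.Comultiplication}, the coefficient of the basis element $\gamma_1(t_0)\gamma_{k-1}(t_2)$ in $\partial\gamma_k$ is a unit times $\pi^{v(k)}$. The claim now follows from (a).

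Therefore $\overline{C'}/\Fil_1$ has no cohomology in degrees $\leq r$, and so $H^i(\overline{C'}) = H^i(\Fil_1)$ for $i \leq r$. The map $\overline{C(c)} \to \overline{C'}$ is an isomorphism on $\Fil_1$, since $\cO(\Ga) \to \cO(G_e)$ is an isomorphism in weights $0$ and $1$. We have $\Fil_1/\Fil_0 \simeq \overline{C}[-r]$. A class $h \in H^0(\overline{C})$ corresponds to the image of the cochain $ht$, whose coboundary is $hc$. Thus $H^i(\overline{C'}) = H^i(\overline{C})$ for $i<r$, and we have exact sequences
\[
    0 \to H^r(\overline{C})_j \to H^r(\overline{C'})_j \to H^0(\overline{C})_{j+a} \xrightarrow{\;c\;} H^{r+1}(\overline{C})_j.
\]
For $j<0$, the result follows from (b) and (c).
\end{proof}

\section{BCM algebras with no map to a perfectoid one}

We now apply Proposition \ref{prop.DividedPowers} on a weighted blowup of $A = \bZ_p[[x,y]]$.

\begin{theorem}\label{thm.Construction}
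Fix integers $a,n \geq 1$ with $a(p-1) \geq 2$, and set $\frq = (p^a,x,y) \subseteq A$. Suppose $f \in \frq^{5n}$ and $R = A[z]/(z^{2n}-f)$. Then there is a BCM $R$-algebra $B$ with $z \in \frq B$.
\end{theorem}
\begin{proof}
Let $e$ be a variable of degree $-1$ and consider the extended Rees algebra
\[
    \cA = A[e,\pi,X,Y] \subseteq A[e,e^{-1}], \qquad \pi = p/e, \quad X = x/e^a, \quad Y = y/e^a.
\]
Since $p,x,y$ is a regular system of parameters, $\overline{\cA} = \bF_p[\pi,X,Y]$ is a polynomial ring with variables of degrees $1,a,a$. Set $Z = z/e^{2a} \in R[e,e^{-1}]$. Then $Z^{2n} = e^{an}\tilde{f}$, where $\tilde{f} = f/e^{5an} \in \cA$. Define
\[
    Z_0 = 1, \qquad Z_k = Z^k/e^{\lfloor a(k-1)/2 \rfloor} \text{ for } k \geq 1, \qquad \cR = \sum_{k \geq 0} \cA Z_k.
\]
We have $Z_kZ_l \in \cA Z_{k+l}$, and so $\cR$ is a graded ring. Also $Z_{2n} \in \cA$, and $Z_{k+2n} = \tilde{f}Z_k$ for $k \geq 1$. Hence $\cR$ is free over $\cA$ with basis $1,Z,Z_2,\dots,Z_{2n-1}$, and each basis element other than $1$ has degree at least $2a$. Note that $\cR_0 = R$ and $\cR[1/e] = R[e,e^{-1}]$. Finally, since $v(k!) \leq (k-1)/(p-1) \leq a(k-1)/2$ for $k \geq 1$, we have
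\begin{equation}\label{eq.ZHasDividedPowers}
    Z^k/e^{v(k!)} \in \cR \quad \text{for all } k.
\end{equation}

Let $C$ be the \v{C}ech cosimplicial ring of $\cR \to C^0 = \cR_\pi \times \cR_X \times \cR_Y$. As $\overline{\cR}$ is free over $\bF_p[\pi,X,Y]$, we have
\[
    H^0(\overline{C}) = \overline{\cR}, \qquad H^1(\overline{C}) = 0, \qquad H^2(\overline{C}) = H^3_{(\pi,X,Y)}(\overline{\cR}).
\]
Let $c \in C^2_{-a}$ be the alternating, hence normalized, cocycle given by $Z/(\pi^aXY)$. By \eqref{eq.ZHasDividedPowers}, $c$ lifts to $G_e(C^2)$, where we take $\Lambda = \cA$. The lift is again a normalized cocycle, since $G_e(C^m) \to C^m$ is injective for all $m$. Set $\Spec C' = \cX(G_e,c)$, graded by $\deg t = -a$.

We check the hypotheses of Proposition \ref{prop.DividedPowers} with $r=1$. Conditions (a) and (b) are clear. For (c), $\overline{\cR}_{<a}$ has basis $1,\pi,\dots,\pi^{a-1}$, and the classes $[Z/(\pi^{j}XY)]$ for $1 \leq j \leq a$ are linearly independent because $Z$ is part of a basis of $\overline{\cR}$. We conclude that
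\[
    H^0(\overline{C'})_{<0} = H^1(\overline{C'})_{<0} = 0.
\]

Now let $D = C'_0$, a cosimplicial $R$-algebra, and consider the exact sequence
\[
    0 \to D \to C'[1/e]_0 \to (C'[1/e]/C')_0 \to 0.
\]
At each level, $\frq$ generates the unit ideal of the middle term, and the right term is $\frq$-power torsion. Hence $H^i_\frq(D) = H^{i-1}(C'[1/e]/C')_0$. Filtering by powers of $e$, the right term has successive quotients $\overline{C'}_{-j}$ for $j \geq 1$. It follows that $H^i_\frq(D) = 0$ for $i<3$. Furthermore $\frq D^0 \subseteq eC^0$, and so $\frq D^0 \neq D^0$. By Lemmas \ref{lem.Seed} and \ref{lem.Completion}, there is a BCM $R$-algebra $B$ such that $H^3_\frq(R) \to H^3_\frq(B)$ factors through $H^3_\frq(D)$.

Observe that $C[1/e]_0$ is the \v{C}ech complex of the punctured spectrum of $R$. Thus $H^3_\frq(R) \to H^3_\frq(D)$ is the composition
\[
    H^3_\frq(R) \cong H^2(C[1/e]_0) \to H^2(C'[1/e]_0) \to H^3_\frq(D).
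\]
The class $[z/(p^axy)]$ is represented by $e^{-a}c$, which is a coboundary in $C'[1/e]_0$. Hence this class vanishes in $H^3_\frq(B)$. As $p^a,x,y$ is a regular sequence on $B$, this says that $z \in \frq B$.
\end{proof}

Perfectoid rings behave differently.

\begin{lemma}\label{lem.Obstruction}
Suppose $T$ is a perfectoid ring and $p,x,y$ is a permutable regular sequence on $T$ with $(p,x,y)T \neq T$. Then no $z \in (p^6,x,y)T$ satisfies $z^6 = (p^6xy)^5$.
\end{lemma}
\begin{proof}
Suppose $z$ is such an element. Fix $q' > 25$ and set $k = \lceil q'/6 \rceil$, so that $5k < q' \leq 6k$. Choose $q>6k$ and $\varpi \in T$ with $\varpi^qT = pT$. Then $\varpi,x,y$ is also a permutable regular sequence. Hence the colon of an ideal generated by powers of these elements by a monomial in them is computed as in a polynomial ring, see \cite[Lemma 3.4]{RS-BS}.

Set $w = \varpi z/p^5 \in T[1/p]$, so that $w^6 = \varpi^6(xy)^5$. All large powers of $w$ lie in $T$, and so $w \in T$ by Section \ref{subsec.Perfectoid}. From $\varpi^{5q-1}w \in (\varpi^{6q},x,y)$ we obtain $w \in (p,x,y)$. Applying Frobenius on $T/p$ gives $w^{q'} \in (p,x^{q'},y^{q'})$. Therefore
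\[
    \varpi^{6k}x^{5k}y^{5k} = w^{6k} \in (\varpi^q,x^{q'},y^{q'}).
\]
Since $6k<q$ and $5k<q'$, this forces $1 \in (\varpi,x,y)$, a contradiction.
\end{proof}

\begin{theorem}\label{thm.NoPerfectoid}
Suppose $R$ is a complete Noetherian local domain of mixed characteristic with $\dim R \geq 3$, and $B$ is a BCM $R$-algebra. Then there is a BCM $R$-algebra $B'$, faithfully flat over $B$, with no $R$-algebra map to a perfectoid BCM $R$-algebra.
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm.Construction} with $a=6$, $n=3$ and $f = (p^6xy)^5$. We obtain a BCM, and hence faithfully flat, $A$-algebra $B_0$ containing $z \in (p^6,x,y)B_0$ with $z^6 = (p^6xy)^5$. Choose a local map $A \to R$ sending $p,x,y$ to part of a system of parameters, and set $B' = B \otimes_A B_0$. This is faithfully flat over $B$, and so it is BCM over $R$. By Lemma \ref{lem.Obstruction}, it maps to no perfectoid BCM $R$-algebra.
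\end{proof}

The bound on the dimension is sharp. The description of seeds used below is essentially Hochster's \cite[Section 12]{Hoc}.

\begin{theorem}\label{thm.DimTwo}
Suppose $(R,\m)$ is a complete Noetherian local domain of mixed characteristic and dimension $d \leq 2$. Then every BCM $R$-algebra maps to a perfectoid BCM $R$-algebra.
\end{theorem}
\begin{proof}
Say that a ring $T$ satisfies $(*)$ if it is $p$-torsion free, it is integrally closed in $T[1/p]$, and each of its elements is a $p$th power. Any BCM algebra $B$ has an integral extension $B \subseteq T$ satisfying $(*)$. To see this, freely adjoin a $p$th root of each element, take the integral closure in the localization at the element $p$, and repeat countably many times.

We claim that $T$ is a seed. If $d=1$, then $pT \neq T$ by lying over, and so $T$ is BCM. Suppose $d=2$. The scheme $\Spec B \setminus V(\m B)$ is not affine since $H^2_\m(B) \neq 0$. By Chevalley's theorem for integral surjections \cite[Tag 05YU]{Stacks}, neither is $U = \Spec T \setminus V(\m T)$. Set $T' = \Gamma(U,\cO_U)$. Then $H^0_\m(T') = H^1_\m(T') = 0$, and $\m T' \neq T'$ as $U$ is not affine. The claim follows from Lemma \ref{lem.Completion}.

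Iterating, we obtain maps $B = B_0 \to T_0 \to B_1 \to T_1 \to \cdots$ where each $B_i$ is BCM and each $T_i$ satisfies $(*)$. The colimit has both properties. Condition $(*)$ implies that Frobenius is a bijection from the quotient by $p^{1/p}$ to the quotient by $p$. Hence the $\m$-adic completion of the colimit is both perfectoid and BCM.
\end{proof}

\subsection{The role of $R^+$}

We now show that Theorem B is false for arbitrary BCM algebras.

\begin{theorem}\label{thm.NormalExample}
Suppose $p$ is odd, $f = pxy(px+py+xy) \in A$, and $R = A[z]/(z^2-f)$. Then $R$ is a normal domain, and $R \to B$ is pure for every BCM $R^+$-algebra $B$. There is a BCM $R$-algebra $B_0$ for which $R \to B_0$ is not pure. In particular, $B_0$ and $\widehat{R^+}$ do not map to a common BCM $R$-algebra.
\end{theorem}
\begin{proof}
The ring $R$ is a normal domain since $p$ is odd and $f$ is squarefree. Set $\n = (p,x,y)A$. As $R$ is Gorenstein and $z$ generates the socle of $R/\n R$, a map $R \to B$ to a BCM algebra is pure if and only if $z \notin \n B$. Thus $B_0$ is provided by Theorem \ref{thm.Construction} with $a=n=1$.

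Now suppose $B$ is a BCM $R^+$-algebra with $z \in \n B$. Set $q = p^4$ and $k = (q+1)/2$. Since $k/q>1/2$, we have $f^{k/q} \in \n B$. Write $f = f_1+f_2+f_3$ where $f_1 = px^2y^2$, $f_2 = p^2xy^2$ and $f_3 = p^2x^2y$. Consider
\[
    \phi = f_1^{1/q}+f_2^{1/q}+f_3^{1/q} \in A_\infty = A[p^{1/p^\infty},x^{1/p^\infty},y^{1/p^\infty}].
\]
Expanding, we see that $(f^{1/q}-\phi)^q \in p\,(f^{1/q},f_1^{1/q},f_2^{1/q},f_3^{1/q})^q$. Hence any valuation $\nu$ which is nonnegative on $R^+$ satisfies $q\,\nu(f^{1/q}-\phi) \geq 6\nu(\n)$. Since $q\,\nu(\phi)$ and $\nu(f)$ are at least $5\nu(\n)$, it follows that
\[
    q\,\nu(f^{k/q}-\phi^k) \geq (5k+1)\nu(\n).
\]
Set $\frc = (p^{1/pq},x^{1/pq},y^{1/pq})$. We have shown that $f^{k/q}-\phi^k$ is integral over $\frc^{5kp+p}$. As $p \geq 3$, it lies in $\frc^{5kp+1}R^+$ by Theorem \ref{thm.BS}. Since $B$ is faithfully flat over $A_\infty$, we conclude that $\phi^k \in \n A_\infty + \frc^{5kp+1}A_\infty$.

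The ring $A_\infty/\n A_\infty$ has an $\bF_p$-basis consisting of the monomials in $p,x,y$ with exponents less than $1$, and is graded by total degree. The element $\phi^k$ has degree $5k/q$, while $\frc^{5kp+1}$ is generated in larger degree. Hence $\phi^k = 0$ in this ring. However,
\[
    \phi^k = \sum_{k_1+k_2+k_3 = k} \binom{k}{k_1,k_2,k_3}\, p^{(2k-k_1)/q}\,x^{(2k-k_2)/q}\,y^{(2k-k_3)/q}.
\]
Take $(k_1,k_2,k_3) = (p,p^2,k-p-p^2)$. Each $k_i \geq 2$, and so all three exponents are less than $1$. The four base $p$ digits of $k$ are nonzero, so the $k_i$ add without carrying and the multinomial coefficient is prime to $p$. This is a contradiction.

For the last statement, a BCM $R$-algebra receiving maps from $B_0$ and $\widehat{R^+}$ would be a BCM $R^+$-algebra $B$ with $z \in \n B$.
\end{proof}

\begin{remark}\label{rem.Roberts}
There is also a non-normal example for every $p$. The domain $R = A[z]/(z^6-(p^6xy)^5)$ is contained in the regular ring $A' = A[x^{1/6},y^{1/6}]$, where $z = p^5(xy)^{5/6} \notin (p^6,x,y)A'$. Hence $A'$ and the algebra $B_0$ from the proof of Theorem \ref{thm.NoPerfectoid} do not map to a common BCM $R$-algebra. On the other hand, $A' \otimes_R B_0$ is solid over $A'$. Renaming variables, we see that $(pxy)^5$ is in the solid closure of $(p^6,x^6,y^6)$ in $\bZ_p[[x,y]]$. This is a mixed characteristic version of \cite{Rob}.
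\end{remark}

\section{Relation with quasi-$F$-splitting}

We finish by proving Theorem D. For a ring $T$, let $W_m(T)$ be the $p$-typical Witt vectors of length $m$, and set $Q_m(T) = W_m(T)/p$. Since $FV = p$, the Frobenius $F : W_{m+1}(T) \to W_m(T)$ induces a ring map
\[
    \Phi : T/p \to Q_m(T), \qquad s \mapsto [s^p].
\]

\begin{definition}[\cite{Yos}, cf.\ \cite{Yob}]
A Noetherian local ring $R$ of residue characteristic $p$ is \emph{quasi-$F$-split} if $\Phi : R/p \to Q_m(R)$ is pure for some $m$.
\end{definition}

If $T$ is $p$-torsion free, we have exact sequences
\begin{equation}\label{eq.VFiltration}
    0 \to Q_{m-1}(T) \xrightarrow{\;V\;} Q_m(T) \to T/p \to 0.
\end{equation}
If $T$ is graded, then $W_m(T)$ is $\bZ[1/p]$-graded, where $W_m(T)_j$ consists of the vectors $(t_0,t_1,\dots)$ with $t_i \in T_{jp^i}$. The map $\Phi$ multiplies degrees by $p$, and $V$ divides them by $p$.

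Over $\bZ_{(p)}$, the map of group schemes $F : W \to W$ is faithfully flat, and the first coordinate identifies its kernel with $\Ga^\sharp = G_p$, see \cite[Lemma 3.2.6]{Dri} and \cite[Section 3.4]{BL}. This is the link with Proposition \ref{prop.DividedPowers}.

\begin{theorem}\label{thm.QuasiFSplit}
Suppose $p>2$ and $S$, $R$ are as in Theorem D. Then $R \to B$ is pure for every BCM $R$-algebra $B$ if and only if $R$ is quasi-$F$-split.
\end{theorem}
\begin{proof}
Bars now denote reduction modulo $p$. Set $n = \dim \overline{S}$, and choose homogeneous $h_1,\dots,h_n \in S$ lifting a homogeneous system of parameters of $\overline{S}$. Write $H^i_h$ for local cohomology with respect to the $h_j$, or with respect to their Teichm\"uller lifts. By \eqref{eq.VFiltration}, $H^n_h(Q_m(S)) = H^n_h(Q_m(R))$. The socle of $H^n_h(\overline{S})$ is generated by an element $\eta$ of degree $-1$. Since $R$ is Gorenstein, we have the following.
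\begin{itemize}
\item $R$ is quasi-$F$-split if and only if $\Phi(\eta) \neq 0$ in $H^n_h(Q_m(S))$ for some $m$.
\item For BCM $B$, the map $R \to B$ is pure if and only if $\eta$ has nonzero image in $H^n_h(\overline{B})$, which is the submodule of $H^{n+1}_\m(B)$ killed by $p$.
\end{itemize}

\emph{First suppose $R$ is not quasi-$F$-split.} Let $C$ be the \v{C}ech cosimplicial ring of $S \to \prod_j S_{h_j}$. The elements $p,h_1,\dots,h_n$ form a regular sequence on $S$ in any order. As $n \geq 3$, it follows that $H^{n-2}(C) = 0$ and that $H^{n-1}(C) = H^n_h(S)$ is $p$-torsion free. By the $V$-filtration, both properties also hold for the complexes $W_m(C)_{-p}$. We may compute with alternating cochains, and every alternating $(n-1)$-cochain is a cocycle.

Choose $c \in (S_{h_1 \cdots h_n})_{-1}$ representing a lift of $\eta$, and view $c$ and $[c]$ as alternating cocycles. By hypothesis, the class of $F[c] = [c^p]$ in $H^{n-1}(W_m(C)_{-p})$ equals $pu_m$ for some $u_m$. The $u_m$ are unique, and hence compatible. Since $H^{n-2}(W_m(C)_{-p}) = 0$, we have
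\[
    H^{n-1}(W(C)_{-p}) = \varprojlim_m H^{n-1}(W_m(C)_{-p}).
\]
Thus $F[c] = pu + \partial s$ for alternating cochains $u$ and $s$ of $W(C)_{-p}$. Set $\tilde{c} = [c]-Vu$. This is a cocycle of $W(C)_{-1}$ with first coordinate $c$ and with $F\tilde{c} = \partial s$.

Set $r = n-2$. As in Definition \ref{def.Killing}, define $\cX' = \Spec C'$ over $\cX = \Spec C$ by
\[
    \cX'_m(T) = \{ (\sigma,t) \;|\; \sigma \in \cX_m(T), \; \partial t = \sigma^*\tilde{c}, \; Ft = \sigma^*s \},
\]
where $t$ runs over normalized $W(T)$-valued $r$-cochains on $\Delta^m$. These equations are homogeneous if $t$ is given degree $-1$, and so $C'$ is graded. Given $\sigma$, we can solve $Ft' = \sigma^*s$ after a faithfully flat extension of $T$. Then $\partial t' - \sigma^*\tilde{c}$ is a $G_p$-valued cocycle on $\Delta^m$, and hence the coboundary of a $G_p$-valued cochain. Subtracting this cochain from $t'$ solves both equations. Therefore $\cX'$ is a $K(G_p,r)$-torsor, and the first coordinate gives an equivariant map $\cX' \to \cX(\Ga,c)$.

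Apply Proposition \ref{prop.DividedPowers} with $e = p$, $\pi = 1$ and $a=1$. Its hypotheses hold since $H^0(\overline{C}) = \overline{S}$, $H^i(\overline{C}) = 0$ for $0<i \leq r$, and $\overline{S}_{<1} = \kappa$. We obtain $H^i(\overline{C'})_{<0} = 0$ for $i \leq n-2$. Let $D = C'_{\geq 0}$, a $p$-torsion free cosimplicial $S$-algebra, and consider
\[
    0 \to \overline{D} \to \overline{C'} \to \overline{C'}_{<0} \to 0.
\]
The $h_j$ generate the unit ideal in the middle term and act locally nilpotently on the right term. Hence $H^i_h(\overline{D}) = H^{i-1}(\overline{C'})_{<0}$. This vanishes for $i<n$, and so $H^i_{(p,h)}(D) = 0$ for $i<n+1$. Moreover $\eta$ maps to zero in $H^n_h(\overline{D})$, as $c$ is a coboundary in $C'$. Finally, $D^0/(p,h)D^0$ surjects onto the nonzero ring $\overline{C}{}^0_0$. Lemma \ref{lem.Seed}, followed by localization and Lemma \ref{lem.Completion}, gives a BCM $R$-algebra $B$ such that $\eta$ vanishes in $H^{n+1}_\m(B)$. Thus $R \to B$ is not pure.

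\emph{Now suppose $R$ is quasi-$F$-split.} Fix a BCM $R$-algebra $B$ and set
\[
    K_m = \ker\big(H^n_h(Q_m(S)) \to H^n_h(Q_m(B))\big), \qquad K = K_1.
\]
We must show $K = 0$. It is a Frobenius-stable submodule of $H^n_h(\overline{S})$, which is proper since it does not contain $[1/(h_1 \cdots h_n)]$. Hence it lies in the tight closure of zero \cite{Smi}, which has finite length since $\overline{S}$ is an isolated singularity.

Both $\overline{S}$ and $\overline{B}$ have no local cohomology below degree $n$. Thus \eqref{eq.VFiltration} remains exact after applying $H^n_h$, and we obtain exact sequences
\[
    0 \to K_{m-1} \xrightarrow{\;V\;} K_m \to K.
\]
Suppose $b \in S$ satisfies $b^2K = 0$. We claim that $[b^3]K_m = 0$ for all $m$; compare with the use of Teichm\"uller lifts of test elements in \cite{TWY}. Indeed, $[b^2]K_m \subseteq VK_{m-1}$. Furthermore $[b]\,VK_{m-1} = V([b^p]K_{m-1})$, which is zero by induction since $p \geq 3$.

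Choose $m$ so that $\Phi$ is injective on $H^n_h(\overline{S})$. As $\Phi(K) \subseteq K_m$, the claim gives $\Phi(bK) \subseteq [b^p]K_m = 0$, and so $bK = 0$. We have shown that $\Ann K$ is a radical ideal. Hence $K \subseteq \kappa\eta$ is concentrated in degree $-1$.

Suppose $\eta \in K$. Then $\Phi(\eta)$ is a nonzero element of $K_m$ of degree $-p$. By the exact sequences above, $\Phi(\eta) = V^i\xi$ for some $i \geq 0$ and some $\xi \in K_{m-i}$ whose image in $K$ is nonzero. That image has degree $-p^{i+1} \neq -1$, a contradiction.
\end{proof}

\begin{example}\label{ex.Fermat}
Let $p=3$, $f = x_0^4+\dots+x_4^4$ and $S = \bZ_3[x_0,\dots,x_4]/(f)$, the cone over the Fermat quartic threefold. Yamaguchi showed that its completion $R$ is pure in every perfectoid BCM $R^+$-algebra \cite{Yam}. By Theorem \ref{thm.Closure}, it is then pure in every BCM $R^+$-algebra.

However, $R$ is not quasi-$F$-split, cf.\ \cite{KTY}. Indeed, the map $\bZ_3[x] \to W_m(S)$ with $x_i \mapsto [x_i]$ sends $f$ into the image of $V$, and $V(s)V(t) = pV(st)$. Hence $\Phi$ factors through the Frobenius map $\bF_3[x]/(f) \to \bF_3[x]/(f^2)$. This map kills $\eta$ because $f^{p-2} = f \in (x_0^3,\dots,x_4^3)$. By Theorem \ref{thm.QuasiFSplit}, there is a BCM $R$-algebra $B$ for which $R \to B$ is not pure.
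\end{example}

\end{document}
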